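\documentclass{article}

\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=3.3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\F{\mathbb{F}}

\title{On counting preimages and the average stopping time\\ of the Collatz map in $\F_2[x]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $T$ send $f\in\F_2[x]$ to $\frac{f}{x}$ when $f(0)=0$ and to $\frac{(x+1)f+1}{x}$ otherwise, and let $\rho(n)$ be the mean number of steps that a polynomial of degree $n$ needs to reach $1$. Inselmann proved that $\rho(n)/n\to 2$. We give a short counting proof of this theorem, which also yields $\rho(n)=2n+O(\sqrt{n\log n})$. It rests on the observation that, under any iterate of $T$, a polynomial of degree $d$ has at most $2^{n-d}$ preimages of degree $n$.
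\end{abstract}

\section{Introduction}

Halve a positive integer if it is even, triple it and add one if it is odd, and repeat. The Collatz conjecture asserts that this process always arrives at $1$. See \cite{Lagarias} for the history of the problem and \cite{Tao} for a result on almost all orbits.

Hicks, Mullen, Yucas, and Zavislak \cite{Hicks} carried the question over to $\F_2[x]$, with $x$ and $x+1$ in the roles of $2$ and $3$. Their map $T_0$ and its accelerated form $T$ are given by
$$T_0(f)=\begin{cases}\frac{f}{x}&\text{if } f(0)=0,\\ (x+1)f+1&\text{if } f(0)=1,\end{cases}
\qquad\quad
T(f)=\begin{cases}\frac{f}{x}&\text{if } f(0)=0,\\ \frac{(x+1)f+1}{x}&\text{if } f(0)=1.\end{cases}$$
For $f\neq 0$, the \textit{stopping time} $\tau(f)$ is the first $k\geq 0$ with $T^k(f)=1$. Writing $P_n$ for the set of the $2^n$ polynomials of degree $n$, the \textit{average stopping time} is
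$$\rho(n)=2^{-n}\sum_{f\in P_n}\tau(f).$$
We define $\tau_0$ and $\rho_0$ from $T_0$ in the same way. By \cite{Hicks}, stopping times on $P_n$ are $O(n^2)$. Alon, Behajaina, and Paran \cite{Alon} lowered this to $O(n^{1.5})$ and conjectured that the average grows linearly. Inselmann \cite{Inselmann} settled their conjecture by proving the two limits in the following theorem.\footnote{Our $T$ is called $T_1$ in \cite{Inselmann}. Theorem 1.1 there is stated for its conjugate under $f(x)\mapsto f(x+1)$. This substitution fixes $1$ and permutes each $P_n$, so the two maps have the same $\rho(n)$.} The purpose of this note is to give a simpler proof, which provides the error term at no extra cost.

\begin{thm}\label{main}
We have $\rho(n)=2n+O(\sqrt{n\log n})$ as $n\to\infty$. Consequently,
$$\lim_{n\to\infty}\frac{\rho(n)}{n}=2\qquad\text{and}\qquad\lim_{n\to\infty}\frac{\rho_0(n)}{n}=3.$$
\end{thm}

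The first $d$ steps of a random element of $P_d$ are governed by fair coin tosses, and they roughly halve its degree. This suggests that $\tau(f)\approx n+\frac n2+\frac n4+\cdots$ for $f\in P_n$. The difficulty is that the later points of the orbit are no longer uniformly distributed. In \cite{Inselmann} this is overcome by lifting the map to a field of Laurent series with its Haar measure and showing that the lift is monotone for a partial order. The orbit is then compared with two recursively built sequences, one for the upper and one for the lower bound.

We replace this construction by one count (Lemma \ref{preimages}): for random $f\in P_n$, any $k$, and any $g\in P_d$, the probability that $T^k(f)=g$ is at most $2^{-d}$. A union bound then shows that most orbits \emph{never} meet a polynomial whose degree fails to be roughly halved. Along such an orbit, a single induction bounds $\tau$ from both sides. The only result that we use without proof is Hoeffding's inequality for a fair coin.

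The remaining ingredients come from earlier work. From \cite{Inselmann} we keep the halving scheme, the use of Hoeffding's inequality, and the treatment of exceptional orbits by a worst-case bound. Moreover, Lemma \ref{preimages} can be seen as a finite counterpart of the invariance of measure in \cite[Lemma 2.10]{Inselmann}. The formula for the iterates and the equidistribution of parity vectors go back, for integers, to Terras \cite{Terras} and Everett \cite{Everett}, and a related description of the polynomial iterates appears in \cite[Section 2]{Alon}. Pulling back sparse sets along the dynamics is also the strategy of Inselmann's later paper \cite{InselmannZ}, which proves the lower bound in the conjecture of Crandall and Shanks on the average stopping time of integers.

\section{On the iterates of $T$}

Throughout, $\deg 0=-\infty$ and $\log$ is the natural logarithm.

\begin{defn}
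The \textit{parity vector of length $k$} of $f\in\F_2[x]$ is $(p_0,\dots,p_{k-1})\in\{0,1\}^k$, where $p_i$ is the constant term of $T^i(f)$. We write $b_k(f)$ for the number of ones in this vector.
\end{defn}

On non-zero polynomials, a step of parity $0$ lowers the degree by one and a step of parity $1$ preserves it. Hence, for $f\neq 0$,
\begin{equation}\label{degree}
\deg T^k(f)=\deg f-k+b_k(f).
\end{equation}

\begin{lem}\label{formula}
For $f\in\F_2[x]$ and $k\geq 0$ we have
$$x^k\,T^k(f)=(x+1)^{b_k(f)}f+r_k,$$
where $r_k$ is a polynomial of degree less than $k$ that depends only on the parity vector of length $k$ of $f$. In particular, if $f$ and $g$ have the same parity vector of length $k$, then $x^k$ divides $f-g$.
\end{lem}

\begin{proof}
Since $x\,T^{k+1}(f)=(x+1)^{p_k}T^k(f)+p_k$, the formula follows by induction with $r_0=0$ and $r_{k+1}=(x+1)^{p_k}r_k+p_kx^k$. For the last claim, subtract the formulas for $f$ and $g$, and use that $x$ and $x+1$ are coprime.
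\end{proof}

The divisibility gives two known facts (compare \cite{Hicks} and \cite[Lemma 2.8]{Inselmann}).

\begin{lem}\label{known}
Let $d\geq 0$.
\begin{enumerate}
\item Every $g\in P_d$ satisfies $d\leq\tau(g)\leq 2d^2$, and hence $|\tau(g)-2d|\leq 2d^2$.
\item If $g$ is uniformly distributed on $P_d$, then $\deg T^d(g)$ is distributed as the number of heads in $d$ tosses of a fair coin.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts are trivial for $d=0$, so let $d\geq 1$.

1. The lower bound follows from \eqref{degree}. All parities of the fixed point $1$ equal $1$, and $x^{d+1}$ does not divide $g-1$. By Lemma \ref{formula}, one of the first $d+1$ parities of $g$ is therefore $0$. So the orbit enters $P_{d-1}$ within $d+1\leq 2d$ steps, and repeating this gives $\tau(g)\leq\sum_{j=1}^d 2j\leq 2d^2$.

2. Two elements of $P_d$ differ by a polynomial of degree less than $d$. By Lemma \ref{formula}, the parity vector of length $d$ thus defines an injection $P_d\to\{0,1\}^d$, which is a bijection as both sets have $2^d$ elements. Finally, $\deg T^d(g)=b_d(g)$ by \eqref{degree}.
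\end{proof}

The key count comes from comparing degrees in the same formula.

\begin{lem}\label{preimages}
Let $k\geq 0$, $0\leq d\leq n$, and $g\in P_d$. Then at most $2^{n-d}$ polynomials $f\in P_n$ satisfy $T^k(f)=g$.
\end{lem}

\begin{proof}
By \eqref{degree}, every such $f$ has $b_k(f)=k-n+d$. If $f$ and $\tilde f$ are two of them, Lemma \ref{formula} shows that $(x+1)^{k-n+d}(f-\tilde f)$ has degree less than $k$. Hence $\deg(f-\tilde f)<n-d$, which leaves $2^{n-d}$ possibilities for $f-\tilde f$.
\end{proof}

\section{An estimate for the average stopping time}

Hoeffding's inequality \cite{Hoeffding} says that the number $B$ of heads in $d\geq 1$ tosses of a fair coin satisfies
\begin{equation}\label{hoeffding}
\Pr\left(|2B-d|>\sqrt{\lambda d}\right)\leq 2e^{-\lambda/2}\qquad\text{for every }\lambda>0.
\end{equation}

\begin{prop}\label{concentration}
Let $n\geq 1$ and $\lambda>0$. Apart from a proportion of at most $4n^3e^{-\lambda/2}$, all $f\in P_n$ satisfy
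$$|\tau(f)-2n|\leq 8\sqrt{\lambda n}+32\lambda^2.$$
\end{prop}

\begin{proof}
For $d\geq 1$, call $g\in P_d$ \textit{bad} if $|2\deg T^d(g)-d|>\sqrt{\lambda d}$. By part 2 of Lemma \ref{known} and \eqref{hoeffding}, $P_d$ has at most $2e^{-\lambda/2}2^d$ bad elements. If $f\in P_n$ and $T^k(f)$ is bad, then $1\leq\deg T^k(f)\leq n$ and so $k<\tau(f)\leq 2n^2$. Thus, by Lemma \ref{preimages}, the number of $f\in P_n$ whose orbit $f,T(f),T^2(f),\dots$ contains a bad polynomial is at most
$$\sum_{k=0}^{2n^2-1}\ \sum_{d=1}^{n}\ 2e^{-\lambda/2}2^d\cdot 2^{n-d}=4n^3e^{-\lambda/2}\,2^n.$$

It remains to show that every $g\in P_d$ with no bad polynomial in its orbit satisfies
$$|\tau(g)-2d|\leq 8\sqrt{\lambda d}+32\lambda^2.$$
We use induction on $d$. For $d\leq 4\lambda$ the claim follows from part 1 of Lemma \ref{known}. For $d>4\lambda$, put $h=T^d(g)$ and $m=\deg h$. As $g$ is not bad, $|2m-d|\leq\sqrt{\lambda d}<\frac d2$. Hence $m<\frac{3d}{4}$, and the induction hypothesis applies to $h$. Since $\tau(g)\geq d$, we have $\tau(g)=d+\tau(h)$, and therefore
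$$|\tau(g)-2d|\leq|2m-d|+|\tau(h)-2m|\leq\sqrt{\lambda d}+8\sqrt{\tfrac34\lambda d}+32\lambda^2.$$
This completes the induction, because $1+4\sqrt3<8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\geq 2$ and apply Proposition \ref{concentration} with $\lambda=10\log n$. The exceptional $f$ form a proportion of at most $4n^{-2}$, and they satisfy $|\tau(f)-2n|\leq 2n^2$ by part 1 of Lemma \ref{known}. Hence
$$|\rho(n)-2n|\leq 2^{-n}\sum_{f\in P_n}|\tau(f)-2n|\leq 8\sqrt{\lambda n}+32\lambda^2+8=O\left(\sqrt{n\log n}\right).$$

Of the $\tau(f)$ steps that lead from $f\in P_n$ to $1$, exactly $n$ have parity $0$, and these are steps of $T_0$. Each of the others consists of two steps of $T_0$, with an intermediate value that is divisible by $x$ and so differs from $1$. Thus $\tau_0(f)=2\tau(f)-n$, and $\rho_0(n)=2\rho(n)-n=3n+O(\sqrt{n\log n})$.
\end{proof}

\begin{rem}
Proposition \ref{concentration} also contains the concentration estimate of \cite[Theorem 2.15]{Inselmann}. Given $\epsilon>0$, take $\lambda=\frac18\sqrt{\epsilon n}$. Then $32\lambda^2=\frac{\epsilon n}{2}$ and $8\sqrt{\lambda n}=o(n)$. So for large $n$, the proportion of $f\in P_n$ with $|\tau(f)-2n|>\epsilon n$ is at most $4n^3e^{-\sqrt{\epsilon n}/16}$.
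\end{rem}

\begin{thebibliography}{9}

\bibitem{Alon}
G.~Alon, A.~Behajaina, and E.~Paran.
On the stopping time of the Collatz map in $\F_2[x]$.
arXiv:2401.03210, 2024.

\bibitem{Everett}
C.~J. Everett.
Iteration of the number-theoretic function $f(2n)=n$, $f(2n+1)=3n+2$.
\emph{Adv. Math.}, 25:42--45, 1977.

\bibitem{Hicks}
K.~Hicks, G.~L. Mullen, J.~L. Yucas, and R.~Zavislak.
A polynomial analogue of the $3n+1$ problem.
\emph{Amer. Math. Monthly}, 115(7):615--622, 2008.

\bibitem{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{InselmannZ}
M.~Inselmann.
An approximation of the Collatz map and a lower bound for the average total stopping time.
arXiv:2402.03276, 2024.

\bibitem{Inselmann}
M.~Inselmann.
On the average stopping time of the Collatz map in $\F_2[x]$.
arXiv:2401.12781, 2024.

\bibitem{Lagarias}
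J.~C. Lagarias, editor.
\emph{The Ultimate Challenge: The $3x+1$ Problem}.
American Mathematical Society, 2010.

\bibitem{Tao}
T.~Tao.
Almost all orbits of the Collatz map attain almost bounded values.
\emph{Forum Math. Pi}, 10:e12, 2022.

\bibitem{Terras}
R.~Terras.
A stopping time problem on the positive integers.
\emph{Acta Arith.}, 30(3):241--252, 1976.

\end{thebibliography}

\end{document}
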